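\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}

\title{Widder's theorem and its failure for anisotropic slow diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-negative solutions of parabolic equations of orthotropic type with exponents $p_i>2$, imposing no condition at infinity. For the model equation, such solutions are determined by their locally integrable initial data if and only if $\max p_i<\bar p\,(1+1/N)$, where $\bar p$ is the harmonic mean of the exponents. In this range we characterize the admissible data. Outside it we construct a non-negative, non-zero solution with zero initial datum. If bounded measurable coefficients are allowed, a solution of the latter kind exists as soon as two of the exponents differ.
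\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with non-negative solutions of
\begin{equation}\label{eq}
u_t=\sum_{i=1}^N D_i\big(a_i(x,t)\,|D_iu|^{p_i-2}D_iu\big)\quad\text{in } S_T=\R^N\times\,]0,T[,\qquad u(\cdot,0)=u_0 .
\end{equation}
Throughout the paper the $a_i$ are measurable and
\[
\Lambda^{-1}\le a_i\le\Lambda,\qquad 2<p_1\le\dots\le p_N,\qquad \frac1{\bar p}=\frac1N\sum_{i=1}^N\frac1{p_i}.
\]
The choice $a_i\equiv1$ gives the \emph{model equation}
\begin{equation}\label{mod}
u_t=\Delta_{\bf p}u:=\sum_{i=1}^N D_i\big(|D_iu|^{p_i-2}D_iu\big).
\end{equation}

\vskip4pt
\noindent{\em -- Existence/Uniqueness}\\
Tikhonov's non-zero caloric function with zero initial datum changes sign, and Widder \cite{W} proved that every such example must do so. More generally, a non-negative caloric function obeys a growth bound at infinity and is determined by its initial trace. This principle extends to linear equations with measurable coefficients \cite{A} and to the porous medium equation \cite{AC,BCP,DK}. For locally integrable data it also extends to the degenerate $p$-Laplacian \cite{DH}.

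\vskip4pt
\noindent{\em -- The anisotropic case}\\
Degtyarev and Tedeev \cite{DT07,DT12} studied anisotropic equations with growing data. D\"uzg\"un, Mosconi and Vespri \cite{DMV} obtained sharp bounds on the speed of propagation for \eqref{eq}, assuming $\bar p<N$ and
\begin{equation}\label{range}
p_N<\bar p\,\Big(1+\frac1N\Big).
\end{equation}
Because of sign-changing examples \`a la Tikhonov, their bounds are stated for a suitable \emph{branch} of $u$, that is, a solution which agrees with $u$ on its own support. They leave two problems open. The first is to identify the optimal growth class for \eqref{mod}. The second is whether the selection of a branch is superfluous for $u\ge0$, which amounts to asking whether $u\ge0$ and $u_0=0$ force $u=0$. As they observe, this is so when $p_1=p_N$, by \cite[Proposition 18.1]{DGV}.

Ciani, Mosconi and Vespri \cite{CMV} later proved an intrinsic Harnack inequality for \eqref{mod}, again for $\bar p<N$ and under \eqref{range}. With measurable coefficients, Harnack estimates are known for the anisotropic Trudinger equation (see \cite{CGS}), which has a homogeneity that \eqref{eq} lacks. To our knowledge the two problems have remained open.

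\vskip4pt
\noindent{\em -- Description of the results}\\
For $k,\tau>0$ and $g\in L^1_{\rm loc}(\R^N)$ set
\[
K(k,\tau)=\prod_{i=1}^N\big\{|x_i|<(k^{p_i-2}\tau)^{1/p_i}\big\},\qquad
[g]=\sup_{R\ge1}\frac{1}{R\,|K(R,1)|}\int_{K(R,1)}|g|\,dx .
\]
A solution of the Cauchy problem is a local weak solution in $S_T$ which attains its datum in $L^1_{\rm loc}(\R^N)$.

\begin{theorem}\label{main1}
Consider the model equation \eqref{mod}.
\begin{enumerate}
\item Assume \eqref{range} and let $0\le u_0\in L^1_{\rm loc}(\R^N)$. A non-negative solution with datum $u_0$ exists in some strip $S_T$ if and only if $[u_0]<\infty$. In every strip there is at most one.
\item Assume that \eqref{range} fails. Then there is a locally bounded local weak solution $u\ge0$ in $\R^N\times\R$, not identically zero, such that $u=0$ for $t\le0$ and
\[
{\rm supp}\,u(\cdot,t)\subseteq\big\{x_N\ge\tfrac14\log_2(1/t)-2\big\}\qquad\text{for }0<t\le1 .
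\]
\end{enumerate}
\end{theorem}

With measurable coefficients, no closeness of the exponents is sufficient.

\begin{theorem}\label{main2}
Let $p_1<p_N$. There are $\Lambda=\Lambda(p_1,p_N)$, measurable coefficients $\Lambda^{-1}\le a_i\le\Lambda$ and a continuous local weak solution $u\ge0$ of the equation in \eqref{eq} on $\R^N\times\R$, such that $u=0$ for $t\le0$ and
\[
\{x_1=0,\ x_N\ge1/t\}\subseteq{\rm supp}\,u(\cdot,t)\subseteq\{x_N\ge1/t\}\qquad\text{for all }t>0 .
\]
\end{theorem}

Thus the implication ``$u\ge0,\ u_0=0\ \Rightarrow\ u=0$'' holds for all equations \eqref{eq} \emph{if and only if} $p_1=p_N$.

\begin{corollary}\label{cor}
Let $u_0\ge0$ be bounded with compact support, and let $T<\infty$. If $p_1<p_N$, then for suitable coefficients problem \eqref{eq} has a non-negative solution with unbounded support in $S_T$. If \eqref{range} fails, one can take $a_i\equiv1$.
\end{corollary}

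We add a few remarks.
\begin{enumerate}
\item {\em Branches.} By Corollary \ref{cor}, the branch in the main theorem of \cite{DMV} cannot be dispensed with for non-negative solutions, for any unequal exponents. On each compact subset of $\R^N$ our examples vanish for small times, so they attain the zero datum in every local sense.

\item {\em Harnack inequalities.} Applied to an entire solution, the inequality of \cite{CMV} spreads positivity from one point to arbitrarily large boxes around it. The solution in Theorem \ref{main2} is entire and vanishes on $\{x_N\le0\}$ at all times. Hence that inequality does not extend to measurable coefficients for any $p_1<p_N$.

\item {\em Tools for the proofs.} For Theorem \ref{main1}(2) we drive the equation by a scale invariant source. When \eqref{range} fails, the front in the direction $x_N$ advances at most like a power of $\log t$. Rescaling around the front at well chosen times yields a solution whose front comes in from infinity. The source makes the solution almost monotone in time, and this provides compactness where no Harnack inequality is available.

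For Theorem \ref{main2} we write down an explicit function with a flux of the right size, and then correct the signs of the single components by a lamination. This last device comes from convex integration \cite{DM,MS}.

Theorem \ref{main1}(1) follows the general scheme of \cite{AC,BCP,DH}. Its existence part is of the kind obtained in \cite{DT07,DT12}, and for $\bar p<N$ the case $u_0=0$ can also be deduced from \cite{CMV}. Uniqueness requires a local gradient bound, whose stationary counterpart is due to Bousquet and Brasco \cite{BB}.

\item {\em Further investigation.} We do not treat singular measures as data, nor exponents $p_i\le2$. The coefficients in Theorem \ref{main2} depend on time, and we do not know whether this can be avoided.
\end{enumerate}

\vskip4pt
\noindent{\em -- Outline of the paper}\\
Section \ref{s2} fixes the notation and recalls standard facts. Section \ref{s3} contains bounds for solutions and their gradients. The two parts of Theorem \ref{main1} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} contains the proofs of Theorem \ref{main2}, which is independent of the previous sections, and of Corollary \ref{cor}.

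\section{Preliminaries}\label{s2}

We write $K_r=\,]-r,r[^N$, $Q(k,\tau)=K(k,\tau)\times\,]-\tau,0]$ and
\[
q=p_N,\quad \kappa=\sum_{i=1}^N\Big(\frac q{p_i}-1\Big),\quad \lambda=N(\bar p-2)+\bar p,\quad \alpha=\frac N\lambda,\quad \beta_i=\frac{1-\alpha(p_i-2)}{p_i}.
\]
Direct computation gives $\sum_i\beta_i=\alpha$,
\begin{equation}\label{equiv}
\eqref{range}\iff\kappa<1\iff\alpha(q-2)<1\iff\beta_i>0\ \text{ for all } i,
\end{equation}
and
\begin{equation}\label{vol}
k\,|K(k,\tau)|=2^N(k\tau^\alpha)^{\lambda/\bar p},\qquad |K(k,k^{2-q})|=2^Nk^{-\kappa}.
\end{equation}

A local weak solution is a distributional solution which is continuous in time with values in $L^2_{\rm loc}$ and has $D_iu\in L^{p_i}_{\rm loc}$ in space-time. Test functions depending on the solution are justified by Steklov averages. Equation \eqref{mod} is invariant under translations and under
\begin{equation}\label{scal}
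u\mapsto k^{-1}u(r_1x_1,\dots,r_Nx_N,\tau t),\qquad r_i=(k^{p_i-2}\tau)^{1/p_i},
\end{equation}
which takes $Q(k,\tau)$ to $Q(1,1)$. Until Section \ref{s6}, the word ``solution'' refers to \eqref{mod} unless a source is specified. We use the following known facts.

\vskip4pt
\noindent{\em (P1) Energy solutions.} The operator $-\Delta_{\bf p}$ is the subdifferential in $L^2(\R^N)$ of $\sum_i\|D_iv\|_{p_i}^{p_i}/p_i$. By \cite{B}, for $\varphi\in L^2(\R^N)$ and $f\in L^2(S_T)$ the problem $v_t=\Delta_{\bf p}v+f$, $v(0)=\varphi$ has a unique solution $v\in C([0,T];L^2(\R^N))$ with $D_iv\in L^{p_i}(S_T)$. When $f=0$ we write $v(t)=\T_t\varphi$. Testing with truncations of the difference of two such solutions gives
\begin{equation}\label{contr}
\|(v-\tilde v)_+(t)\|_r\le\|(\varphi-\tilde\varphi)_+\|_r+\int_0^t\|(f-\tilde f)_+\|_r\,ds,\qquad r=1,\infty .
\end{equation}
Likewise, if $u,v\ge0$ are local weak solutions in $S_T$ and $v$ has bounded support, then $\|(v-u)_+(t)\|_1$ is non-increasing and $\|v(t)\|_1$ is constant.

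\vskip4pt
\noindent{\em (P2) Reflection.} Let $x^*$ be the mirror image of $x$ in the hyperplane $\{x_i=h\}$. If $\varphi(x)\le\varphi(x^*)$ and $f(x,t)\le f(x^*,t)$ for $x_i>h$, then the energy solution satisfies $v(x,t)\le v(x^*,t)$ for $x_i>h$. This follows by testing with $(v(x,t)-v(x^*,t))_+$ on the half-space. See \cite{FVV} for the use of Aleksandrov's principle with this operator.

\vskip4pt
\noindent{\em (P3) Compactness.} A locally uniformly bounded sequence of solutions has a subsequence converging in $L^1_{\rm loc}$ to a solution. This is the usual consequence of the energy inequality \cite[Lemma 3.1]{DMV}, the Aubin--Lions lemma and Minty's argument.

\vskip4pt
\noindent{\em (P4) Local boundedness.} If $\bar p<N$ and $p_N<\bar p(1+2/N)$, that is $\kappa<2$, then local weak solutions are locally bounded; see \cite{YL} or \cite[Theorem 2.6 and Lemma 4.2]{DMV}. The condition $\bar p<N$ can be dropped. Indeed, adding dummy variables with exponent $q$ leaves $\kappa$ unchanged and makes $\sum_i1/p_i>1$.

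\begin{lemma}[Finite speed]\label{fs}
Let $v\ge0$ be an energy solution. Suppose that $f=0$ and $v\le k$ in $\{x_i>h\}\times[t_1,t_1+\tau]$, and that $v(\cdot,t_1)=0$ in $\{x_i>h\}$. Then
\[
v=0\quad\text{in }\big\{x_i>h+C(k^{p_i-2}\tau)^{1/p_i}\big\}\times[t_1,t_1+\tau],\qquad C=C(p_i).
\]
The same holds with $-x_i$ in place of $x_i$.
\end{lemma}

\begin{proof}
Let $p=p_i$ and $c=(\frac{p-2}{p-1})^{\frac{p-1}{p-2}}$, and define $r$ by $c\,(r^p/\tau)^{\frac1{p-2}}=2k$. The travelling wave
\[
w=c\,(r/\tau)^{\frac1{p-2}}\big(h+r+r(t-t_1)/\tau-x_i\big)_+^{\frac{p-1}{p-2}}
\]
is a solution, and it exceeds $k$ near $\{x_i=h\}$ for $t\ge t_1$. Testing the difference of the equations with $(v-w-\eps)_+$ on $\{x_i>h\}$ gives $v\le w+\eps$ there, for every $\eps>0$.
\end{proof}

\section{$L^\infty$-estimates}\label{s3}

The first lemma is of De Giorgi type (compare \cite[Section 2]{CMV}).

\begin{lemma}\label{dg}
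For every $\theta\in\,]0,1[$ there is $\nu>0$ with the following property. If $u$ is a solution in $Q=Q(k,\tau)$ with $0\le u\le k$ and $\iint_Qu\le\nu k|Q|$, then $u\le\theta k$ in $\frac12Q$.
\end{lemma}

\begin{proof}
By \eqref{scal} we may take $k=\tau=1$. Let $k_n=\theta(1-2^{-n-1})$, $Q_n=\frac12(1+2^{-n})Q$ and $A_n=Q_n\cap\{u>k_n\}$. Let $w_n=(u-k_n)_+\eta_n^q$, where $\eta_n$ is a standard cut-off between $Q_{n+1}$ and $Q_n$. The energy inequality and $\xi^2\le1+|\xi|^{p_i}$ give
\[
\sup_t\int w_n^2\,dx+\iint|Dw_n|^2\,dx\,dt\le C\,2^{qn}|A_n| .
\]
The embedding of $L^\infty(L^2)\cap L^2(H^1_0)$ into $L^{2(N+2)/N}$ then yields $|A_{n+1}|\le C(\theta)\,b^n|A_n|^{1+2/N}$ for some $b>1$. Since $|A_0|\le2^{N+1}\nu/\theta$, for small $\nu$ we have $|A_n|\to0$.
\end{proof}

\begin{lemma}\label{sup}
\begin{enumerate}
\item Let $s\ge1$, $s>\kappa$ and $0<t\le1$. Let $u\ge0$ be a bounded solution in $K_2\times\,]t/2,t]$ with $\int_{K_2}u^s\,dx\le H$ at all these times. Then $u(\cdot,t)\le Ct^{-\alpha}$ in $K_1$, where $C=C({\bf p},s,H)$.
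\item For any value of $\kappa$ and $0\le\varphi\in L^1\cap L^\infty$, we have $\|\T_t\varphi\|_\infty\le Ct^{-\alpha}\|\varphi\|_1^{\bar p/\lambda}$.
\end{enumerate}
\end{lemma}

For $\bar p<N$, part (2) is contained in \cite[Theorem 4.1]{DMV}.

\begin{proof}
Let $M_j$ be the supremum of $u$ on $\Omega_j=K_{2-2^{-j}}\times\,]t/2+2^{-j-2}t,t]$. Suppose $k:=M_{j+1}\ge1$, and set $\tau=2^{-q(j+2)}\min\{t,k^{2-q}\}$. The translate of $Q(k,\tau)$ by any point of $\Omega_j$ lies in $\Omega_{j+1}$. By \eqref{vol}, the mean value of $(u/k)^s$ on it is at most
\[
\frac{H}{k^s|K(k,\tau)|}\le\frac{C\,2^{Cj}H}{\min\{(kt^\alpha)^{\lambda/\bar p},\,k^{s-\kappa}\}} .
\]
By Lemma \ref{dg}, there is $b>1$, independent of $\theta$, such that $M_j\le\theta M_{j+1}$ whenever $M_{j+1}\ge C(\theta,H)\,b^jt^{-\alpha}$. In all cases, therefore,
\[
M_j\le\theta M_{j+1}+C(\theta,H)\,b^jt^{-\alpha}.
\]
The sequence $M_j$ is bounded, so iterating with $\theta=1/(2b)$ proves (1).

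For (2), use \eqref{scal} to reduce to $t=\|\varphi\|_1=1$. Then repeat the argument with $s=1$, with $\R^N$ in place of the cubes and with $\tau=2^{-j-3}$.
\end{proof}

The next estimate is proved by the doubling of variables of Ishii and Lions \cite{IL}, which Demengel \cite{De} applied to the orthotropic $p$-Laplacian. It is needed only in Section \ref{s4}.

\begin{lemma}\label{grad}
Let $v(t)=\T_t\varphi$ with $0\le\varphi\in C_c^\infty(\R^N)$. If $t_0>\tau$ and $v\le k$ in $(x_0,t_0)+Q(k,\tau)$, then
\[
|D_iv|^{p_i}\le C\,k^2/\tau\quad\text{a.e. in }(x_0,t_0)+\tfrac12Q(k,\tau),\qquad C=C({\bf p}).
\]
\end{lemma}

\begin{proof}
After scaling and translating, the cylinder is $Q=Q(1,1)$. Consider
\begin{equation}\label{reg}
v_t=\sum_iA_i(D_iv)\,D_i^2v,\qquad A_i(\xi)=(p_i-1)(\eps_i+\xi^2)^{\frac{p_i-2}2},\quad 0<\eps_i\le1 .
\end{equation}
The Cauchy problem for \eqref{reg} with datum $\varphi$ has a smooth non-negative solution with $|D_iv|\le\|D_i\varphi\|_\infty$: modify $A_i$ for large arguments, and use \cite{LSU} and translation invariance. These solutions are equicontinuous and obey uniform energy bounds. By Minty's argument they converge locally uniformly to the energy solution as $\eps_i\to0$. It is thus enough to prove the bound for smooth solutions of \eqref{reg} with $0\le v\le2$ in $\overline Q$, uniformly in $\eps_i$.

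\vskip4pt
\noindent{\em Step 1. For each $\theta\in\,]0,1[$ there is $R\ge1$ such that, if $v$ solves \eqref{reg} in $\overline{K_R}\times[-R,0]$ with $0\le v\le2$ and $|D_iv|\le1$ for all $i$, then $|Dv(0,0)|\le\theta$.}

The functions $\sqrt{A_i}$ are uniformly H\"older continuous on $[-1,1]$ with exponent $\mu=\min\{1,(p_1-2)/2\}$. Put $\gamma=2\mu/q$, and define $\omega$ by $\omega(0)=0$ and $\omega'(r)=\frac\theta2(1+e^{-r^\gamma})$. For $0<r\le4/\theta$ we have $cr^{\gamma-1}\le-\omega''(r)\le C/r$. Here and below the constants depend on $\theta$ and ${\bf p}$. We claim that
\[
\Psi=v(x,t)-v(z,t)-\omega(|x-z|)-\delta|x|^2+\delta t\le0
\]
for small $\delta$ and large $R=R(\delta)$. Taking $(x,t)=(0,0)$ then proves the assertion.

Suppose that $\Psi$ has a positive maximum at $(x,z,t)$. Set $r=|x-z|$ and $e=(x-z)/r$. Then
\[
0<r\le4/\theta,\qquad \delta|x|^2\le\min\{2,\sqrt N\,r\},\qquad \delta|t|\le2 .
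\]
For large $R$ it follows that $x,z\in K_R$ and $t>-R$. Hence $v_t(x,t)-v_t(z,t)\ge-\delta$, while $Dv(z,t)=\omega'e$ and $Dv(x,t)=\omega'e+2\delta x$. Let $a$ and $b$ be the diagonal matrices with entries $\sqrt{A_i(D_iv)}$ at $(x,t)$ and $(z,t)$. They satisfy $|a-b|^2\le C(\delta r)^\mu$.

Put $\sigma^2=c_1r^\gamma$, with $c_1$ so small that $N\sigma^2\le1/2$ and $8N\sigma^2/r\le|\omega''|/4$. Let $\bar e$ be obtained from $e$ by setting to zero the components with $|e_i|<\sigma$. Then
\[
|e-\bar e|^2\le N\sigma^2,\qquad e\cdot\bar e\ge\tfrac12,\qquad |b^{-1}\bar e|^{-2}\ge c\,\sigma^{q-2}.
\]
Let $n=b^{-1}\bar e/|b^{-1}\bar e|$ and $M=a-b(I-2n\otimes n)=(a-b)+2\,bn\otimes n$. Let $P$ be the projection onto $e^\perp$. Evaluate the Hessian of $\Psi$ in $(x,z)$ on the $N$ pairs of corresponding columns of $a$ and $b(I-2n\otimes n)$, and sum. Since $I-2n\otimes n$ is orthogonal, this gives
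\begin{align*}
-\delta\le v_t(x,t)-v_t(z,t)&\le\omega''\,|M^Te|^2+\frac{\omega'}r|PM|^2+C\delta\\
&\le|b^{-1}\bar e|^{-2}\Big(\frac{\omega''}2+\frac{8N\sigma^2}r\Big)+\frac Cr|a-b|^2+C\delta\\
&\le(-c+C\delta^\mu)\,r^{\mu-1}+C\delta .
\end{align*}
As $\mu\le1$ and $r\le4/\theta$, this is impossible for small $\delta$.

\vskip4pt
\noindent{\em Step 2.} Take $\theta=2^{-q-1}$ in Step 1. On $\overline Q$ let $G=\max_i|D_iv|^{p_i}$ and $d=\min\{1-\max_i|x_i|,\,1+t\}$. Let $G_0,d_0$ be their values at a maximum point of $d^qG$, and suppose $d_0^qG_0\ge R^q$. Where $d\ge d_0/2$ we have $G\le L:=2^qG_0$. Apply \eqref{scal} around the maximum point with $k=1$ and $\tau=1/L$. This preserves the class \eqref{reg}, and Step 1 applies because $RL^{-1/q}\le d_0/2$. But the rescaled function has $|D_iv(0,0)|^{p_i}=2^{-q}$ for some $i$, so $|Dv(0,0)|>\theta$. This contradiction shows that $d^qG\le R^q$.
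\end{proof}

\section{Well-posedness below the threshold}\label{s4}

In this section we assume \eqref{range}, and use \eqref{equiv} freely.

\begin{lemma}\label{pos}
There are $t_*,c>0$ such that $\T_{t_*}\varphi\ge c$ in $K_1$ whenever $\varphi\ge0$ is bounded, vanishes outside $K_1$ and has $\|\varphi\|_1=1$.
\end{lemma}

\begin{proof}
By \eqref{contr} we may assume that $\varphi$ is Lipschitz, and then so is $v(t)=\T_t\varphi$. Lemma \ref{sup} gives $v\le Ct^{-\alpha}$. Applying Lemma \ref{fs} on dyadic time intervals and summing, we find that $v(t)$ is supported in $\prod_i\{|x_i|\le1+Ct^{\beta_i}\}$. For $t\ge1$ this box has volume at most $Ct^\alpha$. Since the mass is $1$, the set $\{v(t)\ge ct^{-\alpha}\}$ has measure at least $ct^\alpha$.

The slabs $\{|x_i|\le3\}$ meet the box in a set of measure at most $C\sum_it^{\alpha-\beta_i}$. Hence for a large $t_*$ there is a point $x$ with $v(x,t_*)\ge ct_*^{-\alpha}$ and $|x_i|>3$ for all $i$. If $z\in K_1$, the hyperplane which exchanges the values $x_i$ and $z_i$ of the $i$-th coordinate does not meet $K_1$. Applying (P2) once for each coordinate gives $v(z,t_*)\ge v(x,t_*)$.
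\end{proof}

\begin{proposition}\label{growth}
If $u\ge0$ is a local weak solution in $S_T$, then $\sup_{0<t\le T_1}[u(t)]<\infty$ for every $T_1<T$.
\end{proposition}

\begin{proof}
Fix $T_2\in\,]T_1,T[$. For $0<t\le T_1$ let $\tau=(T_2-t)/t_*$, which ranges in a compact subset of $]0,\infty[$. Suppose that the mean value of $u(t)$ on $K(k,\tau)$ exceeds $k$. By Lemma \ref{pos}, scaling and comparison, $u(T_2)\ge ck$ in $K(k,\tau)$. For large $k$ this box contains $K_1$, and we get $2^Nck\le\int_{K_1}u(T_2)\,dx$.

So there is $k_0$, independent of $t$, such that the mean value is at most $k$ for all $k\ge k_0$. The claim follows, since for a large $C$ the box $K(CR,\tau)$ contains $K(R,1)$ and has comparable volume.
\end{proof}

For $R\ge1$ let $u_R$ be the rescaling \eqref{scal} of $u$ with $k=R$ and $\tau=1$. Note that $[u_R(t)]\le[u(t)]$.

\begin{lemma}\label{apr}
Let $T\le1$, and let $u\ge0$ be a solution in $S_T$ with $[u(t)]\le H$ for all $t$. There is $\gamma=\gamma({\bf p})>0$ such that, for $r,R\ge1$ and $0<t<T$,
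\begin{equation}\label{apr1}
u_R(\cdot,t)\le Ct^{-\alpha}\ \text{ in }K_r,\qquad \int_0^t\!\!\int_{K_r}|D_iu_R|^{p_i-1}\,dx\,ds\le Ct^\gamma ,
\end{equation}
where $C=C({\bf p},H,r)$. If $u(t)=\T_t\varphi$ with $\varphi\in C^\infty_c(\R^N)$, then also
\begin{equation}\label{apr2}
|D_iu_R|^{p_i}\le Ct^{-1-2\alpha}\quad\text{a.e. in }K_r\times\,]0,T[ .
\end{equation}
\end{lemma}

\begin{proof}
We may take $R=1$. The integral of $u(t)$ on any fixed cube is bounded in terms of $H$. So the first bound follows from (P4) and Lemma \ref{sup}(1) with $s=1$. To get \eqref{apr2}, apply Lemma \ref{grad} with $k=Ct^{-\alpha}$ and $\tau=ct$. For small $c$ we have $K(k,\tau)\subseteq K_1$, because $\alpha(q-2)<1$.

For the remaining bound let $U=1+u$ and $0<\mu<1$. Test the equation on $]t/2,t[$ with $U^\mu\eta^q$, where $\eta$ is a cut-off between $K_r$ and $K_{r+1}$. We obtain
\[
\sum_i\int_{t/2}^t\!\int_{K_r}U^{\mu-1}|D_iu|^{p_i}\le C\int_{K_{r+1}}U^{1+\mu}(t/2)+C\int_{t/2}^t\!\int_{K_{r+1}}U^{q-1+\mu}\le Ct^{-\alpha\mu}.
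\]
Distinguishing whether or not $|D_iu|\ge t^{-2\alpha\mu}U$, we also have
\[
|D_iu|^{p_i-1}\le t^{2\alpha\mu}U^{\mu-1}|D_iu|^{p_i}+t^{-2\alpha\mu(q-1)}U^{q-1}.
\]
The integral of the left side over $K_r\times\,]t/2,t[$ is therefore at most $C(t^{\alpha\mu}+t^{1-\alpha(q-2)-2\alpha\mu(q-1)})$. Choose $\mu$ so that both exponents are positive, and sum over dyadic intervals.
\end{proof}

\begin{proposition}\label{stab}
Let $T\le1$. Let $u^n\ge0$ solve the Cauchy problem in $S_T$ with datum $u_0^n$, and let $v^n(t)=\T_t\varphi_n$ with $0\le\varphi_n\in C_c^\infty(\R^N)$. Suppose that $[u^n(t)]$ and $[v^n(t)]$ are at most $H$ for all $n$ and $t<T$, and that $u^n_0-\varphi_n\to0$ in $L^1_{\rm loc}$. Then $u^n(t)-v^n(t)\to0$ in $L^1_{\rm loc}$, uniformly for $t<T$.
\end{proposition}

\begin{proof}
Choose $\mu>0$ so small that
\[
\vartheta:=\alpha\mu+\max\Big\{(1+2\alpha)\frac{q-2}q,\ \alpha(1+\mu)(q-2)\Big\}<1 .
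\]
This is possible because $\alpha(q-2)<1$. Define $F$ by $F(0)=F'(0)=0$ and $F''(w)=(1+|w|)^{-1-\mu}$. Then $F(w)$ is comparable with $\min\{w^2,|w|\}$, and
\[
|F'|/F''\le C(1+|w|)^{1+\mu},\qquad F'^2/F''\le C(1+|w|)^\mu F .
\]
Write $v=v^n_R$ and $w=u^n_R-v^n_R$. Then $w_t=\sum_iD_i(b_iD_iw)$, where $0\le b_i\le C(|D_iv|+|D_iw|)^{p_i-2}$. Test with $F'(w)\eta^q$, where $\eta$ is a cut-off between $K(1,1)$ and $K(2,1)$:
\[
\frac d{dt}\int F(w)\eta^q\,dx\le\sum_i\int b_i\,|D_iw|\,\eta^{q-1}\big(C|F'|-\eta F''|D_iw|\big)\,dx .
\]
The $i$-th integrand is positive only where $\eta|D_iw|\le C|F'|/F''$. There, by Lemma \ref{apr}, it is at most
\[
C\Big(|D_iv|^{p_i-2}+\big(|F'|/F''\big)^{p_i-2}\Big)\frac{F'^2}{F''}\le Ct^{-\vartheta}F(w).
\]
Let $Y^n_R(t)$ be the mean value of $F((u^n-v^n)(t)/R)$ on $K(R,1)$. Since $F(2w)\le4F(w)$, we have shown that
\[
Y^n_R(t)\le CY^n_{2R}(0)+C\int_0^ts^{-\vartheta}\,Y^n_{2R}(s)\,ds,
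\]
with $C$ independent of $n$ and $R$. Moreover $Y_R^n\le CH$. By Fatou's lemma, the bounded non-decreasing function
\[
Y(t)=\sup_{R\ge1}\,\limsup_{n\to\infty}\,\sup_{s<t}Y_R^n(s)
\]
satisfies $Y(t)\le C\int_0^ts^{-\vartheta}Y(s)\,ds$. Gronwall's lemma gives $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
The necessity of $[u_0]<\infty$ follows from Proposition \ref{growth} by letting $t\to0$. Assume from now on that $[u_0]<\infty$. Choose $0\le\varphi_n\in C_c^\infty(\R^N)$ with $\varphi_n\to u_0$ in $L^1_{\rm loc}$ and $\|(\varphi_n-u_0)_+\|_1\le1$, and let $v^n(t)=\T_t\varphi_n$. Since $[g]\le\|g\|_1$, we have $[\varphi_n]\le[u_0]+1$, and $[v^n(t)]$ is continuous in $t$.

{\em Existence.} Suppose that $[v^n]\le H$ up to a time $t\le1$. Testing the equation for $v^n_R$ with a cut-off between $K(1,1)$ and $K(2,1)$, and using \eqref{apr1}, we get
\[
[v^n(t)]\le C_0([u_0]+1)+C(H)\,t^\gamma,\qquad C_0=C_0({\bf p})\ge1 .
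\]
Take $H=2C_0([u_0]+1)$. By continuity, $[v^n]\le H$ on an interval $[0,T]$ independent of $n$. Proposition \ref{stab}, applied to pairs of subsequences, shows that $v^n$ is a Cauchy sequence in $C([0,T];L^1_{\rm loc})$. By \eqref{apr1} and (P3), its limit is a solution with datum $u_0$.

{\em Uniqueness.} Let $u\ge0$ be any solution in $S_T$ with datum $u_0$, and let $T_1<\min\{1,T\}$. By (P1), $\|(v^n-u)_+(t)\|_1\le1$, so $[v^n(t)]\le[u(t)]+1$. Propositions \ref{growth} and \ref{stab} then give $u=\lim v^n$ in $S_{T_1}$. Thus $u$ is determined by $u_0$ up to time $T_1$. Restarting the argument covers $S_T$.
\end{proof}

\section{Non-uniqueness at and above the threshold}\label{s5}

Suppose now that $\kappa\ge1$. Choose a minimal set $I\subseteq\{1,\dots,N-1\}$ with $\sum_{i\in I}(q/p_i-1)\ge1$. Each term of this sum is positive and smaller than $q/2-1$. By minimality the sum is smaller than $q/2$, hence than $q-1$. It suffices to construct a solution depending only on $x_N$ and on the $x_i$ with $i\in I$. Discarding the other variables, we assume in this section that
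\begin{equation}\label{red}
p_i<q\quad\text{for }i<N,\qquad 1\le\kappa<q-1 .
\end{equation}
We write $x=(x',y)$ with $y=x_N$, and fix $s$ with $\max\{\kappa,q-2\}<s<q-1$.

The first lemma bounds a monotone solution in terms of the position of its front alone. The proof uses the test function method of \cite{MP}.

\begin{lemma}\label{univ}
Let $\Omega=\R^{N-1}\times\,]-\infty,h_2[\,\times\,]t_1,t_2[$ and $h_1<h_2$. Let $u,f\ge0$ be bounded and satisfy $u_t=\Delta_{\bf p}u+f$ in $\Omega$. Suppose that $u$ is non-decreasing in $y$ and vanishes for $y<h_1$. Then, for every compact $\Omega'\subset\Omega$,
\[
\iint_{\Omega'}\big(u^s+f^{\frac s{q-1}}\big)\,dx\,dt\le C({\bf p},s,h_1,\Omega,\Omega').
\]
\end{lemma}

\begin{proof}
Let $\eps=q-1-s\in\,]0,1[$ and $U=u+\delta$ with $\delta>0$. Let $\eta=\zeta(x',t)^m\chi(y)$ be a cut-off in $\Omega$ equal to $1$ on $\Omega'$. Here $0\le\zeta,\chi\le1$, the exponent $m$ is large, and $\chi$ is non-increasing on $[h_1,\infty[$. Testing with $U^{-\eps}\eta$ gives
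\[
\iint\Big(fU^{-\eps}+\eps\sum_iU^{-1-\eps}|D_iu|^{p_i}\Big)\eta
=-\iint\frac{U^{1-\eps}}{1-\eps}\,\eta_t+\sum_i\iint U^{-\eps}|D_iu|^{p_i-2}D_iu\,D_i\eta .
\]
On the right, the term with $i=N$ is non-positive, because $u_y\chi'\le0$. We treat the terms with $i<N$ by Young's inequality. On the left, since $\chi$ is non-increasing on $[h_1,\infty[$, integration in $y$ from $h_1$ gives
\[
\int\big(U^{s/q}-\delta^{s/q}\big)^q\chi\,dy\le C\int\big|\partial_yU^{s/q}\big|^q\chi\,dy\le C\int U^{-1-\eps}|u_y|^q\chi\,dy .
\]
Letting $\delta\to0$, we arrive at
\[
\iint\big(fu^{-\eps}+u^s\big)\zeta^m\chi\le C\iint\Big(u^{1-\eps}+\sum_{i<N}u^{p_i-1-\eps}\Big)\zeta^{m-q}\chi .
\]
All powers of $u$ on the right lie in $]0,s[$. For large $m$ they can be absorbed by Young's inequality, so the left side is bounded. Finally $fu^{-\eps}+u^s\ge f^{s/(q-1)}$, as one sees by comparing $u$ with $f^{1/(q-1)}$.
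\end{proof}

\begin{lemma}\label{forced}
Let $a=1/(q-2)$. There is an energy solution $v\ge0$ in $\R^N\times\,]0,\infty[$, with zero datum and a source supported in $\{|y|\le1,\ t\ge1\}$, with the following properties.
\begin{enumerate}
\item It is bounded and compactly supported on bounded time intervals. It is even in each $x_i$ and non-increasing in $|x_i|$.
\item The function $t^av(x,t)$ is non-decreasing in $t$.
\item For $j\in\mathbb Z$ let $\rho_j$ be the least $\rho\ge1$ such that $v(\cdot,2^j)=0$ in $\{|y|>\rho\}$, and let $d_j=\rho_{j+1}-\rho_j$. Then $d_0>0$, and $0\le d_j\le C(1+j)$ for $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_i=a(q/p_i-1)$. Then $b_i\ge0$, $b_N=0$, $\sum_ib_i=a\kappa$ and $a(p_i-2)+b_ip_i=1$. Let $v$ be the energy solution with zero datum and source
\[
f(x,t)=\begin{cases}A\,t^{-a-1}&\text{if $t>1$ and $|x_i|<t^{b_i}$ for all }i,\\ 0&\text{otherwise},\end{cases}
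\]
where $A>0$. Property (1) follows from \eqref{contr}, Lemma \ref{fs} and (P2).

For $r>1$, the function $r^av(r^{b_1}x_1,\dots,r^{b_N}x_N,rt)$ is the energy solution whose source is given by the same formula with $t>1/r$ in place of $t>1$. By \eqref{contr} it is at least $v(x,t)$. By (1) it is at most $r^av(x,rt)$. This proves (2), and hence $d_j\ge0$.

If $d_0=0$, Lemma \ref{univ} applies with $h_1=-1$, $h_2=0$, $t_1=1$, $t_2=2$, and it bounds $A$ by a constant. We fix $A$ larger than this constant, so that $d_0>0$.

Since $\kappa\ge1$, inequality \eqref{contr} gives for $t\ge1$
\[
\|v(t)\|_1\le2^NA\int_1^t\sigma^{a(\kappa-1)-1}d\sigma\le C\,t^{a(\kappa-1)}\log t .
\]
One checks that $a(\kappa-1)\bar p/\lambda-\alpha=-a$. Hence, by \eqref{contr} and Lemma \ref{sup}(2),
\[
\|v(t)\|_\infty\le\|\T_{t/2}\,v(t/2)\|_\infty+Ct^{-a}\le C\,t^{-a}(1+\log t).
\]
Lemma \ref{fs} with $h=\rho_j$, $t_1=\tau=2^j$ and $k=C2^{-aj}(1+j)$ now gives $d_j\le C(1+j)$.
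\end{proof}

The slow growth of $d_j$ allows us to find times at which the past motion of the front is long compared with its motion in the near future.

\begin{lemma}\label{select}
For every integer $n\ge1$ there are $j_n\ge1$ and $\ell_n>0$ such that
\[
\rho_{j_n+i}-\rho_{j_n}\le2^i\ell_n\quad(i\ge0),\qquad
\rho_{j_n}-\rho_{j_n-i}\ge\Big(\frac i4-1\Big)\ell_n\quad(0\le i\le n).
\]
\end{lemma}

\begin{proof}
For $j\ge0$ let $E_j=\sum_{i\ge0}2^{-i}d_{j+i}$. Then $E_0>0$, $E_j\le C(1+j)$ and $d_j=E_j-E_{j+1}/2$. The first inequality holds whenever $\ell_n\ge E_{j_n}$.

If some $E_j$ vanishes, let $j_n$ be the first such index. Then $d_{j_n-1}>0$, and $\ell_n=d_{j_n-1}/n$ has the required properties.

Otherwise the sequence $2^{-j/n}E_j$ is positive and tends to zero. Choose $j_n\ge n$ at which it does not exceed any of its previous values, and put $\ell_n=E_{j_n}$. Then $E_{j_n-l}\ge\ell_n/2$ for $0\le l\le n$, so
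\[
\rho_{j_n}-\rho_{j_n-i}=\sum_{l=1}^i\Big(E_{j_n-l}-\frac{E_{j_n-l+1}}2\Big)\ge\frac12\sum_{l=1}^iE_{j_n-l}-\frac{\ell_n}2\ge\Big(\frac i4-\frac12\Big)\ell_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
Move the origin to the point $x'=0$, $y=-\rho_{j_n}$. Then apply \eqref{scal} to $v$, with $\tau=2^{j_n}$ and with $k$ chosen so that $r_N=\ell_n$. Call the result $u_n$. By Lemmas \ref{forced} and \ref{select}, $t^au_n$ is non-decreasing in $t$, and $u_n$ is non-increasing in $|x_i|$ for $i<N$. In $\{y<n/4-1,\ t>0\}$ it solves \eqref{mod} and is non-decreasing in $y$. Moreover
\begin{align}
u_n&=0\quad\text{in }\{y<-2^i,\ t\le2^i\},&&i\ge0,\label{fut}\\
u_n&=0\quad\text{in }\{y<i/4-1,\ t\le2^{-i}\},&&0\le i\le n.\label{past}
\end{align}
Since $\rho_{j_n}>1$ is minimal, we also have
\begin{equation}\label{nz}
u_n(\cdot,1)\not\equiv0\quad\text{in }\{y<1\}.
\end{equation}

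{\em Compactness.} Fix a compact subset of $\R^N\times\,]0,\infty[$ and take $n$ large. By \eqref{fut} and Lemma \ref{univ}, the $u_n$ are bounded in $L^s$ on this set. By monotonicity in time, for every cube $K_r$,
\[
\int_{K_r}u_n^s(x,t)\,dx\le\frac{2^{as}}t\int_t^{2t}\!\!\int_{K_r}u_n^s\,dx\,d\sigma .
\]
So the $L^s$ bound holds on each time slice, locally uniformly in $t>0$. Since $s>\kappa$, Lemma \ref{sup}(1) shows that the $u_n$ are locally uniformly bounded. By (P3), a subsequence converges in $L^1_{\rm loc}$ to a locally bounded solution $u\ge0$ in $\R^N\times\,]0,\infty[$.

The limit satisfies \eqref{past} for all $i$, which gives the stated inclusion for its support. In particular it vanishes for small times on each compact subset of $\R^N$. Its extension by zero is therefore a solution in $\R^N\times\R$.

{\em Non-triviality.} Suppose that $u=0$. By Lemma \ref{dg}, the subsequence tends to zero locally uniformly. By monotonicity in $y$ and in the $|x_i|$, it tends to zero uniformly in $\{y<2\}\times[2^{-12},1]$. By \eqref{past}, $u_n(\cdot,2^{-12})=0$ in $\{y<2\}$. For large $n$, Lemma \ref{fs} then gives $u_n(\cdot,1)=0$ in $\{y<1\}$, which contradicts \eqref{nz}.
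\end{proof}

\section{An example \`a la Tikhonov with measurable coefficients}\label{s6}

The solution in Theorem \ref{main2} will depend only on $(x,y)=(x_1,x_N)$ and $t$, with $a_i=1$ for $1<i<N$. So we take $N=2$ and write $p=p_1<q=p_2$. A prime on an exponent denotes its conjugate. For $\xi,\zeta\in\R^2$ set $\xi^\perp=(-\xi_2,\xi_1)$ and
\[
\E(\xi,\zeta)=|\xi_1|^p+|\xi_2|^q+|\zeta_1|^{p'}+|\zeta_2|^{q'} .
\]
We first solve a relaxed problem. In it the flux $F$ must satisfy $F\cdot Du>0$, but the single terms $F_iD_iu$ may be negative.

\begin{proposition}\label{relaxed}
There are an open set $O=\{t>0,\ y>1/t,\ |x|<L(y,t)\}$ with $L>0$, and continuous maps $u:\R^3\to\R$, $F:\R^3\to\R^2$, with the following properties. They vanish outside $O$ and are smooth in $O$, and $Du=(u_x,u_y)$ is continuous in $\R^3$. The equation $u_t={\rm div}\,F$ holds in $\mathcal D'(\R^3)$, and for a constant $C_1=C_1(p,q)$,
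\begin{equation}\label{coer}
u>0\quad\text{and}\quad0<\E(Du,F)\le C_1\,F\cdot Du\qquad\text{in }O .
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: the scales.} For $t>0$ and $y>1/t$ define
\[
\ell=y-\frac1t,\quad \tau=\frac{t\ell}y,\quad k=\Big(\frac{\ell^q}\tau\Big)^{\frac1{q-2}},\quad L=(k^{p-2}\tau)^{\frac1p},\quad m=kL,\quad H=\frac{m\ell}\tau=\frac{my}t .
\]
Thus $L$ and $\ell$ are the half-sides of $K(k,\tau)$, and
\[
E:=\frac{k^2}\tau=\Big(\frac kL\Big)^p=\Big(\frac k\ell\Big)^q=\Big(\frac{\ell y}t\Big)^{\frac q{q-2}} .
\]
Let $r=\frac{p-2}{q-2}<1$ and $z=\ell/y\in\,]0,1[$. We have $k^{q-2}=\ell^{q-1}y/t$ and $L^p=\ell^{1+(q-1)r}(t/y)^{1-r}$. Differentiating,
\begin{gather}
\frac{\tau L_t}L=\frac{(1+(q-1)r)(1-z)+(1-r)z}p\ge c_0:=\frac{1-r}p>0,\label{Lt}\\
1\le\frac{\ell k_y}k=\frac{q-1+z}{q-2}\le\frac q{q-2},\qquad
\frac{\ell L_y}L=\frac{1+(q-1)r-(1-r)z}p\ge\frac{qr}p .\notag
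\end{gather}
The positivity of $c_0$ is where $p\ne q$ is used. With $\sigma=1+(p-2)/p>1$ it follows that
\begin{equation}\label{Hy}
\frac{\ell H_y}H\ge\frac{\ell k_y}k+\frac{qr}p\ge\sigma\,\frac{\ell k_y}k .
\end{equation}
All these logarithmic derivatives are bounded, and so is $\tau m_t/m$. In particular $|m_t|\le CH/\ell\le CH_y$. Since $H\to0$ as $\ell\to0$, the smooth function
\[
J(y,t)=\int_{1/t}^ym_t(y',t)\,dy'\qquad\text{satisfies}\qquad|J|\le CH .
\]

\noindent{\em Step 2: the function and a first flux.} Put $\theta=x/L$, $d=1-\theta^2$ and $\nu=\frac{p-1}{p-2}$. Let $f(\theta)=c\,d^{\,\nu}$, normalized by $\int_{-1}^1f=1$. We define $u=kf(\theta)$ in $O$, so that
\[
u_x=\frac kLf',\qquad u_y=k_yf-k\frac{L_y}L\theta f',\qquad u_t=k_tf-k\frac{L_t}L\theta f' .
\]
Fix $g\in C_c^\infty(]-1,1[)$ with $\int g=1$, and let $h(\theta)=\int_{-1}^\theta(f-g)$. Then $|h|\le Cdf$. The field
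\[
F^0=\Big(m_th-kL_t\,\theta f+J\frac{L_y}L\,\theta g,\ \ \frac JL\,g\Big)
\]
satisfies ${\rm div}\,F^0=L^{-1}\big(m_tf-kL_t(\theta f)'\big)=u_t$, and
\[
\frac{F^0\cdot Du}E=-\frac{\tau L_t}L\,\theta ff'+\frac{\tau m_t}m\,hf'+\frac JH\,\frac{\ell k_y}k\,gf .
\]
Now $-\theta ff'=2\nu(f^2/d-f^2)$ and $|hf'|+|gf|\le Cf^2$. By \eqref{Lt},
\begin{equation}\label{F0}
F^0\cdot Du\ge E\,\big(2\nu c_0\,f^2/d-C_0f^2\big),\qquad C_0=C_0(p,q).
\end{equation}

\noindent{\em Step 3: a divergence-free correction.} The right side of \eqref{F0} is positive near $|\theta|=1$, but it need not be so in the middle. Let $\chi$ be smooth with $\chi=0$ on $]-\infty,1]$, $\chi=1$ on $[2,\infty[$ and $0\le\chi'\le2$. For $M,\eps>0$ set
\[
w(\theta)=M\,\theta f^\sigma\chi(d/\eps),\qquad F^1=\big(D(Hw)\big)^\perp,\qquad F=F^0+F^1 .
\]
Then ${\rm div}\,F^1=0$. Using $wf'\le0$ and \eqref{Hy},
\[
\frac{F^1\cdot Du}E=\frac{\ell k_y}k\,w'f-\frac{\ell H_y}H\,wf'
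\ge\frac{\ell k_y}k\,(w'f-\sigma wf')=M\,\frac{\ell k_y}k\,f^{\sigma+1}\,\frac{\partial}{\partial\theta}\big(\theta\chi(d/\eps)\big).
\]
The last derivative equals $1$ for $d\ge2\eps$, and it is at least $-8/d$ for $d\le2\eps$.

We now fix the constants. First take $d_0\in\,]0,1[$ with $C_0d_0\le\nu c_0$. Then take $M$ with $Mf^{\sigma-1}\ge C_0$ on $\{d\ge d_0\}$. Finally take $\eps<d_0/2$ so small that $\frac{8q}{q-2}Mf^{\sigma-1}\le\nu c_0/2$ on $\{d\le2\eps\}$. Adding \eqref{F0} in each of the ranges $d\ge d_0$, $2\eps\le d\le d_0$ and $d\le2\eps$, we obtain
\begin{equation}\label{low}
F\cdot Du\ge\tfrac12\nu c_0\,E\,f^2/d\qquad\text{in }O .
\end{equation}

\noindent{\em Step 4: upper bounds.} The quantities $f^2/d$, $(f/d)^p$ and $f^{p'}$ are all constant multiples of $d^{\,p/(p-2)}$, and $(f/d)^q\le C(f/d)^p$. From the formulas above,
\[
|u_x|\le CE^{1/p}f/d,\qquad |u_y|\le CE^{1/q}f/d,\qquad |F_1|\le C\frac m\tau f=CE^{1/p'}f .
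\]
Also $|F_2|\le CH/L=CE^{1/q'}$, and $F_2$ vanishes unless $\theta$ lies in a fixed compact subset of $]-1,1[$. Hence $\E(Du,F)\le CEf^2/d$, which together with \eqref{low} proves \eqref{coer}.

The closure of $O$ lies in $\{t>0\}$. The bounds just obtained show that $u$, $Du$ and $F$ tend to zero at $\partial O$, so their extensions by zero are continuous. To verify the equation across $\partial O$, multiply a test function by $\chi(d/\delta)\chi(\ell/\delta')$, and let first $\delta\to0$ and then $\delta'\to0$. At each stage the derivatives of the cut-off are locally bounded in $L^1$ and are supported where $u$ and $F$ tend to zero. So the error terms vanish.
\end{proof}

It remains to replace $F$ by a flux of the diagonal form in \eqref{eq}. Consider the open sets
\[
\U_\Lambda=\big\{(\xi,\zeta):\ \Lambda^{-1}|\xi_i|^{p_i}<\xi_i\zeta_i<\Lambda|\xi_i|^{p_i},\ i=1,2\big\}.
\]
Their union over $\Lambda$ is $\U=\{\xi_1\zeta_1>0,\ \xi_2\zeta_2>0\}$.

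\begin{lemma}\label{split}
There is $\Lambda=\Lambda(p,q,C_1)$ with the following property. For every $Z=(\xi,\zeta)$ with $0<\E(Z)\le C_1\,\xi\cdot\zeta$ there is $W=(\hat\xi,\hat\zeta)$ such that
\[
\hat\xi\ne0,\qquad\hat\xi\cdot\hat\zeta=0,\qquad Z\pm W\in\U_\Lambda,\qquad\E(Z\pm W)<\Lambda\,\E(Z).
\]
\end{lemma}

\begin{proof}
If $Z\in\U$, take $\hat\zeta=0$ and $\hat\xi$ small. Otherwise, up to exchanging the indices, $\xi_1\zeta_1>|\xi_2\zeta_2|$. Choose $A>|\xi_2|$, $B>|\zeta_2|$ and $s\in\,]0,1[$ with $AB=s^2\xi_1\zeta_1$, and put
\[
\hat\xi=(s\xi_1,A),\qquad\hat\zeta=(-s\zeta_1,B).
\]
In both cases $\hat\xi\cdot\hat\zeta=0$ and $Z\pm W\in\U$. So the conclusion holds for some $\Lambda$, and the same $W$ and $\Lambda$ serve in a neighbourhood of $Z$. By compactness, one $\Lambda$ serves for all admissible $Z$ with $\E(Z)=1$.

The general case follows from the dilations $\xi_i\mapsto\rho^{1/p_i}\xi_i$, $\zeta_i\mapsto\rho^{1/p_i'}\zeta_i$. They preserve $\U_\Lambda$ and multiply both $\E$ and the scalar product by $\rho$.
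\end{proof}

\begin{lemma}\label{block}
Let $W=(\hat\xi,\hat\zeta)$ with $\hat\xi\ne0$ and $\hat\xi\cdot\hat\zeta=0$. Let $B\subset\R^3$ be an open cube and $\eps>0$. There are a Lipschitz function $\phi$ on $\R^3$ and a bounded field $G$, both vanishing outside $B$, such that
\[
\phi_t={\rm div}\,G\ \text{ in }\mathcal D'(\R^3),\qquad|\phi|\le\eps,\qquad{\rm dist}\big((D\phi,G),\{W,-W\}\big)\le\eps\ \text{ a.e. in }B .
\]
\end{lemma}

\begin{proof}
Write $n=\hat\xi/|\hat\xi|$ and $\hat\zeta=c\,\hat\xi^\perp$. Let $s$ and $s'$ be the spatial coordinates along $n$ and $n^\perp$. Let $h$ be the odd Lipschitz function on $[-1,1]$ with slope $1$ on $]-\frac12,\frac12[$ and slope $-1$ elsewhere, so that $h(\pm1)=0$. For $\delta>0$ put $\rho=1-\delta|s'|-\delta|t|$. On the octahedron $P=\{|s|<\rho\}$ define
\[
\phi_0=|\hat\xi|\,\rho\,h(s/\rho),
\]
and set $\phi_0=0$ outside $P$. Then $\phi_0$ is Lipschitz, and $D\phi_0=\pm\hat\xi+O(\delta)$ a.e. in $P$.

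For $r>0$ let $\phi_r=r\phi_0(\cdot/r)$, the dilation acting on all three variables, and
\[
G_r=c\,(D\phi_r)^\perp+n\int_{-\infty}^s\partial_t\phi_r\,ds .
\]
Then $\partial_t\phi_r={\rm div}\,G_r$. The integral is $O(r)$, and it vanishes outside $rP$ because $\phi_r$ is odd in $s$. Thus $(D\phi_r,G_r)=\pm W+O(\delta+r)$ a.e. in $rP$.

Fix $\delta$ small. By Vitali's theorem, $B$ is covered, up to a null set, by countably many disjoint translates of sets $rP$ with small $r$, all contained in $B$. The sums of the corresponding translates of $\phi_r$ and $G_r$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $u,F,O$ be as in Proposition \ref{relaxed}, let $Z=(Du,F)$, and let $\Lambda$ be given by Lemma \ref{split}. By continuity, each point of $O$ has a neighbourhood, a vector $W$ as in that lemma and a number $\eps>0$ such that, throughout the neighbourhood, $u\ge2\eps$ and
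\[
Z+W'\in\U_\Lambda,\qquad\E(Z+W')\le\Lambda\,\E(Z)\qquad\text{whenever }{\rm dist}(W',\{W,-W\})\le\eps .
\]
Decompose $O$, up to a null set, into a family of disjoint open cubes $B_j$ which is locally finite in $O$, each cube lying in one such neighbourhood. Let $\phi_j,G_j$ be given by Lemma \ref{block} on $B_j$, and set
\[
\tilde u=u+\sum_j\phi_j,\qquad\tilde F=F+\sum_jG_j .
\]
Then $u/2\le\tilde u\le3u/2$. So $\tilde u$ is continuous in $\R^3$, non-negative, and positive exactly in $O$.

The terms of the sums live on disjoint cubes, and $\E(Z)$ is locally bounded in $\R^3$. Hence the sums, as well as $\sum_jD\phi_j$, converge in $L^1_{\rm loc}(\R^3)$ to locally bounded functions. It follows that $D\tilde u\in L^\infty_{\rm loc}$ and $\tilde u_t={\rm div}\,\tilde F$ in $\mathcal D'(\R^3)$. Moreover $(D\tilde u,\tilde F)$ belongs to $\U_\Lambda$ a.e. in $O$ and vanishes a.e. outside $O$. Define
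\[
a_i=\frac{\tilde F_i\,D_i\tilde u}{|D_i\tilde u|^{p_i}}\quad\text{a.e. in }O,\qquad a_i=1\quad\text{elsewhere}.
\]
Then $\Lambda^{-1}\le a_i\le\Lambda$ and $\tilde F_i=a_i|D_i\tilde u|^{p_i-2}D_i\tilde u$ a.e. Thus $\tilde u$ is the required solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{fs}, $v(t)=\T_tu_0$ has bounded support in $S_T$. Let $u$ be the solution of Theorem \ref{main2}, whose coefficients equal $1$ outside its support. Translate $u$ and its coefficients in the direction $x_N$ until the supports of $u$ and $v$ in $S_T$ are at positive distance. Then $u+v$ is a non-negative solution with datum $u_0$ and unbounded support.

If \eqref{range} fails, use instead the solution of Section \ref{s5}, rescaled by \eqref{scal} so that it is non-zero in $S_T$. It is non-decreasing in $x_N$, so its support is unbounded. By \eqref{fut}, its support in $S_T$ lies in a half-space $\{x_N\ge-C\}$, and the same translation argument applies.
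\end{proof}

\begin{thebibliography}{99}

\bibitem{A} {\sc D. G. Aronson}, Non-negative solutions of linear parabolic equations. {\em Ann. Scuola Norm. Sup. Pisa} {\bf 22} (1968), 607--694.

\bibitem{AC} {\sc D. G. Aronson, L. A. Caffarelli}, The initial trace of a solution of the porous medium equation. {\em Trans. Amer. Math. Soc.} {\bf 280} (1983), 351--366.

\bibitem{BCP} {\sc P. B\'enilan, M. G. Crandall, M. Pierre}, Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values. {\em Indiana Univ. Math. J.} {\bf 33} (1984), 51--87.

\bibitem{BB} {\sc P. Bousquet, L. Brasco}, Lipschitz regularity for orthotropic functionals with nonstandard growth conditions. {\em Rev. Mat. Iberoam.} {\bf 36} (2020), 1989--2032.

\bibitem{B} {\sc H. Brezis}, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert. North-Holland, 1973.

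\bibitem{CGS} {\sc S. Ciani, M. Galeotti, I. I. Skrypnik}, The weak Harnack inequality and the rigidity of the anisotropic Trudinger's equation. arXiv:2607.26695.

\bibitem{CMV} {\sc S. Ciani, S. Mosconi, V. Vespri}, Parabolic Harnack estimates for anisotropic slow diffusion. {\em J. Anal. Math.} {\bf 149} (2023), 611--642.

\bibitem{DM} {\sc B. Dacorogna, P. Marcellini}, Implicit Partial Differential Equations. Birkh\"auser, 1999.

\bibitem{DK} {\sc B. E. J. Dahlberg, C. E. Kenig}, Non-negative solutions of the porous medium equation. {\em Comm. Partial Differential Equations} {\bf 9} (1984), 409--437.

\bibitem{DT07} {\sc S. P. Degtyarev, A. F. Tedeev}, $L_1$--$L_\infty$ estimates of solutions of the Cauchy problem for an anisotropic degenerate parabolic equation with double non-linearity and growing initial data. {\em Sb. Math.} {\bf 198} (2007), 639--660.

\bibitem{DT12} {\sc S. P. Degtyarev, A. F. Tedeev}, On the solvability of the Cauchy problem with growing initial data for a class of anisotropic parabolic equations. {\em J. Math. Sci.} {\bf 181} (2012), 28--46.

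\bibitem{De} {\sc F. Demengel}, Lipschitz interior regularity for the viscosity and weak solutions of the pseudo $p$-Laplacian equation. {\em Adv. Differential Equations} {\bf 21} (2016), 373--400.

\bibitem{DGV} {\sc E. DiBenedetto, U. Gianazza, V. Vespri}, Harnack's Inequality for Degenerate and Singular Parabolic Equations. Springer, 2012.

\bibitem{DH} {\sc E. DiBenedetto, M. A. Herrero}, On the Cauchy problem and initial traces for a degenerate parabolic equation. {\em Trans. Amer. Math. Soc.} {\bf 314} (1989), 187--224.

\bibitem{DMV} {\sc F. G. D\"uzg\"un, S. Mosconi, V. Vespri}, Anisotropic Sobolev embeddings and the speed of propagation for parabolic equations. arXiv:1808.05395.

\bibitem{FVV} {\sc F. Feo, J. L. V\'azquez, B. Volzone}, Anisotropic $p$-Laplacian evolution of fast diffusion type. {\em Adv. Nonlinear Stud.} {\bf 21} (2021), 523--555.

\bibitem{IL} {\sc H. Ishii, P.-L. Lions}, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. {\em J. Differential Equations} {\bf 83} (1990), 26--78.

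\bibitem{LSU} {\sc O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva}, Linear and Quasi-linear Equations of Parabolic Type. Amer. Math. Soc., 1968.

\bibitem{MP} {\sc E. Mitidieri, S. I. Pohozaev}, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. {\em Proc. Steklov Inst. Math.} {\bf 234} (2001), 1--362.

\bibitem{MS} {\sc S. M\"uller, V. \v Sver\'ak}, Convex integration for Lipschitz mappings and counterexamples to regularity. {\em Ann. of Math.} {\bf 157} (2003), 715--742.

\bibitem{W} {\sc D. V. Widder}, Positive temperatures on an infinite rod. {\em Trans. Amer. Math. Soc.} {\bf 55} (1944), 85--95.

\bibitem{YL} {\sc M. Yu, X. Lian}, Boundedness of solutions of parabolic equations with anisotropic growth conditions. {\em Canad. J. Math.} {\bf 49} (1997), 798--809.

\end{thebibliography}
\end{document}
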